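\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{On the limiting shapes of the $H^1(ds)$-gradient flow for length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schrader, Wheeler and Wheeler showed that the $H^1(ds)$-gradient flow of length shrinks closed plane curves to points, and that an exponential rescaling converges uniformly to a limiting profile. We prove a Gage--Hamilton--Grayson theorem for this flow: the profile of a rectifiable Jordan curve of length $L$ has normalised isoperimetric deficit at most $CL^{-4}$, where $C$ depends only on the initial isoperimetric ratio. The exponent is optimal. We also classify the profiles: up to translation, every non-constant curve is the profile of exactly one solution. Embeddedness can be lost at every length, but large dilates of a smooth embedded curve stay embedded and become convex.
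\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\S^1=\R/\Z$ and identify $\R^2$ with $\mathbb C$. A closed curve $X\in W^{1,1}(\S^1,\R^2)$, always assumed non-constant, has length and signed area
\[
L=\int_{\S^1}|X_u|\,du,\qquad A=\frac12\int_{\S^1}\ip{iX,X_u}\,du .
\]
We write $s$ for arc length, $T=X_s$ for the unit tangent, $k$ for the curvature, and $\Imm^l$ for the space of $C^l$ immersions. The isoperimetric deficit and its scale-invariant version are
\[
\D=L^2-4\pi A,\qquad \delta=\D/L^2\in[0,2].
\]
They vanish only on circles traversed once in the positive sense. Our question is how small $\delta$ becomes under steepest descent of $L$. The answer depends on the metric that defines the gradient.

\subsection{The gradient flow in $L^2(ds)$}
This metric leads to the curve shortening flow $\Gamma_t=\Gamma_{ss}$, for which the answer is classical.

\begin{theorem}[Gage--Hamilton \cite{GH}, Grayson \cite{Gr}]\label{GHG}
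The curve shortening flow of a smooth embedded curve with area $A_0>0$ is smooth and embedded for $0\le t<A_0/2\pi$, and has area $A_0-2\pi t$. It becomes convex, and $\delta\to0$ as $t\to A_0/2\pi$.
\end{theorem}

\subsection{The gradient flow in $H^1(ds)$}
Sobolev gradients of length appear in the work of Sundaramoorthi, Yezzi and Mennucci on active contours \cite{SYM}. For the metric $\int\ip{f,g}+\ip{f_s,g_s}\,ds$, Schrader, Wheeler and Wheeler \cite{SWW} derived the flow
\begin{equation}\label{flow}
X_t=K*X-X,\qquad K(s)=\frac{\cosh(|s|-L/2)}{2\sinh(L/2)}\quad(|s|\le L).
\end{equation}
The convolution is taken in arc length, and $K$ is the $L$-periodic Green's function of $1-\partial_s^2$. They proved that $H^1$ initial data give eternal solutions which shrink to points as $t\to\infty$. Their main result on the limiting shape \cite[Theorem 1.5]{SWW} is that the \emph{asymptotic profile}
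\[
Y(u,t)=e^t\big(X(u,t)-X(0,t)\big)
\]
converges in $C^0$ to a non-constant curve $Y_\infty$. This limit has bounded curvature if $X_0\in\Imm^2$, and is embedded if the length is small compared with the chord-arc constant. Its deficit is at most a constant times that of $X_0$. They leave open which curves $Y_\infty$ occur. Their simulations show that large curves are reshaped more than small ones, but none of these estimates shows that a curve becomes rounder.

The same authors have recently treated scale-homogeneous versions of the metric \cite{SWW2}. Working in $W^{1,1}$, they prove convergence to a point and preservation of strict convexity. Roundness of the limit is observed there only numerically.

Our main result is the counterpart of Theorem \ref{GHG} for \eqref{flow}. Here $L(t)=L(X(t))$, and a subscript $0$ refers to the initial curve.

\begin{theorem}\label{main}
For every $M\ge1$ there is a constant $C(M)$ with the following property. If $X_0\in W^{1,1}$ is injective and $L_0^2\le4\pi MA_0$, then for all $t\ge0$
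\begin{equation}\label{mainest}
\delta(X(t))\le C(M)\,\delta_0\left(\frac{1+L(t)}{1+L_0}\right)^4,
\qquad\text{and hence}\qquad
\delta(Y_\infty)\le\frac{C(M)\,\delta_0}{(1+L_0)^4}.
\end{equation}
Furthermore:
\begin{itemize}
\item If $M<2$, then injectivity is not needed and $\delta(X(t))$ is non-increasing.
\item There is an ellipse all of whose dilates satisfy the reverse inequalities, with one positive constant in place of $C(M)$.
\item Injectivity cannot be dropped when $M\ge2$, and $C(M)$ cannot be chosen independently of $M$.
\end{itemize}
\end{theorem}

Our constant is explicit for $M<2$. For $M\ge2$ it comes from a compactness argument, and we have no effective bound for it.

The next theorem classifies the profiles. It shows in particular that only circles have exactly round limits.

\begin{theorem}\label{profiles}
Let $\B$ be the set of non-constant curves in $W^{1,p}$, $1\le p\le\infty$, or let $\B=\Imm^l$, $l\ge1$. Each $X_0\in\B$ generates a unique eternal solution in $\B$. Its profile has a limit $Y_\infty\in\B$, and for some $c,C>0$ and all large $t$
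\[
ce^{-2t}\le\|Y(t)-Y_\infty\|_\B\le Ce^{-2t}.
\]
The map $X_0\mapsto Y_\infty$ is a locally bi-Lipschitz homeomorphism of $\{X\in\B:X(0)=0\}$ onto itself. Moreover $\D(Y(t))$ is non-decreasing and
\[
\D(X_0)\le\D(Y_\infty)\le e^{L_0^2/4\pi^2}\,\D(X_0).
\]
Both constants are optimal for every $L_0$.
\end{theorem}

Finally, the smallness condition for embeddedness in \cite{SWW} cannot simply be removed, but it has a counterpart for large curves.

\begin{theorem}\label{embedded}
\begin{enumerate}
\item[(i)] For every $L_0>0$ there are smooth embedded curves of length $L_0$, arbitrarily $H^1$-close to a circle, such that $Y_\infty$, and $X(t)$ for all large $t$, have a transversal self-intersection.
\item[(ii)] Let $\gamma$ be a smooth embedded curve. For all sufficiently large $\lambda$, the solution with $X_0=\lambda\gamma$ is embedded for all $t\ge0$ and is eventually strictly convex. Its limit $Y_\infty$ is embedded and strictly convex.
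\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} has two parts. First, a large solution follows the curve shortening flow until it is nearly round (Section \ref{Slarge}). Since \eqref{flow} does not preserve embeddedness, we compare the two flows through the least area of a homotopy between them (Section \ref{Shom}). Second, once $\delta<1/2$, a Fourier expansion of $T$ gives the sharp rate (Section \ref{Sshape}). Such expansions go back to Hurwitz \cite{Hu}, and Nagasawa and Nakamura \cite{NN} applied them to $\delta$ along other flows. Theorem \ref{profiles} is proved in Section \ref{Sflow}.

\section{A pseudometric on the space of closed curves}\label{Shom}

For Lipschitz closed curves $\alpha,\beta$ put
\[
d(\alpha,\beta)=\inf_F\int_0^1\!\!\int_{\S^1}|F_u\wedge F_\sigma|\,du\,d\sigma,
\]
where $F$ runs over Lipschitz homotopies from $\alpha$ to $\beta$. This is a pseudometric. It is unchanged by orientation-preserving reparametrisations, since these are reached by homotopies inside the image of the curve. For smooth curves it suffices to use smooth $F$, by approximation in $W^{1,2}$ with fixed boundary values. Stokes' theorem gives $|\int_\alpha\psi-\int_\beta\psi|\le\|d\psi\|_\infty\,d(\alpha,\beta)$ for smooth one-forms $\psi$. From this and the linear homotopy,
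\begin{equation}\label{dbasic}
|A(\alpha)-A(\beta)|\le d(\alpha,\beta)\le\|\alpha-\beta\|_\infty\max\{L(\alpha),L(\beta)\}.
\end{equation}

\begin{lemma}\label{ident}
Let $\beta$ be a smooth embedded curve and let $\alpha\in\Imm^1$ satisfy $d(\alpha,\beta)=0$. Suppose that $L(\alpha)=L(\beta)$, or that both curves are real-analytic in arc length. Then $\alpha$ is a reparametrisation of $\beta$.
\end{lemma}

\begin{proof}
Testing with one-forms of small support shows that the image of $\alpha$ contains that of $\beta$. Let $Z=\alpha^{-1}(\beta(\S^1))$, a closed infinite set. In the first case its complement is open and has length zero. In the second case the set of accumulation points of $Z$ is non-empty and closed, and it is open by the identity theorem. In both cases $Z=\S^1$. So $\alpha$ is a covering of the image of $\beta$, of degree $A(\alpha)/A(\beta)=1$.
\end{proof}

The idea of the next lemma is not new. Ramps were introduced by Altschuler and Grayson \cite{AG}, and Perelman \cite{Pe} estimated the area of annuli between them; see also \cite[Chapter 19]{MT}. Zhang, Olson, Khan and Angenent \cite{ZOKA} use the area swept by a homotopy of plane curve shortening flows. We prove the form that we need.

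\begin{lemma}\label{contract}
If $\Gamma_0,\Gamma_1$ are smooth immersed curve shortening flows on $[a,b]$, then $d(\Gamma_0(b),\Gamma_1(b))\le d(\Gamma_0(a),\Gamma_1(a))$.
\end{lemma}

\begin{proof}
Let $F(u,\sigma)$ be a smooth homotopy between the initial curves, and let $\eta>0$. For each $\sigma$, evolve the ramp $c=(F,\eta u)$ in $\R^2\times(\R/\eta\Z)$ by $c_t=c_{ss}=:\kappa$. This flow exists for all time \cite{AG}. Indeed, the vertical component $\tau>0$ of the unit tangent solves $\tau_t=\tau_{ss}+|\kappa|^2\tau$ and $|\kappa|$ is a subsolution of the same equation, so $|\kappa|\le C\tau\le C$.

The solution depends smoothly on $\sigma$. The normal part $J$ of $c_\sigma$ satisfies the linearised equation $\nabla_tJ=\nabla_s^2J+\ip{J,\kappa}\kappa$, where $\nabla$ is the normal connection. Hence $\chi=(|J|^2+\nu^2)^{1/2}$ satisfies $\chi_t\le\chi_{ss}+|\kappa|^2\chi$ for every $\nu>0$. Since $\partial_t\,ds=-|\kappa|^2ds$, the integral $\int\chi\,ds$ is non-increasing. Letting $\nu\to0$, we see that the area $\iint|J|\,ds\,d\sigma$ of the lifted homotopy is non-increasing.

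Parametrised by height, the evolving ramp is $(F^\eta,\eta u)$, where
\[
F^\eta_t=F^\eta_{uu}/(\eta^2+|F^\eta_u|^2).
\]
Projection to $\R^2$ does not increase area, so
\[
d\big(F^\eta(\cdot,0,b),F^\eta(\cdot,1,b)\big)\le\iint\big(|F_u\wedge F_\sigma|^2+\eta^2|F_\sigma|^2\big)^{1/2}du\,d\sigma .
\]
For $\sigma\in\{0,1\}$ the equation with $\eta=0$ has an immersed solution on $[a,b]$, namely $\Gamma_\sigma$ reparametrised by the solution of $u_t=u_{ss}$ along it. The equation is uniformly parabolic near this solution, so $F^\eta(\cdot,\sigma,b)$ converges to it in $C^1$ as $\eta\to0$. Now use \eqref{dbasic} and take the infimum over $F$.
\end{proof}

\section{The flow and its asymptotic profile}\label{Sflow}

\subsection{Existence and uniqueness}
Every curve in $W^{1,1}$ is a Lipschitz function of arc length with $|T|=1$ almost everywhere. Set
\[
V=K*X-X,\qquad W=K*T,\qquad w=1-\ip{W,T}.
\]
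Since $K>0$ and $\int K\,ds=1$, we have $|W|\le1$ and $0\le w\le2$. Also
\begin{equation}\label{VW}
W_s=V,\qquad V_s=W-T .
\end{equation}
Both $V$ and $W=W[v]$ depend only on $v=X_u$. So \eqref{flow} is equivalent to the following equation for $v$, or for $y=Y_u=e^tv$, followed by an integration for $X(0,t)$:
\begin{equation}\label{ode}
v_t=-v+|v|W[v],\qquad y_t=|y|\,W[e^{-t}y].
\end{equation}
We put $W[0]=0$. Let $\mathcal Y$ be the space of mean-zero functions in $L^p$ or in $C^{l-1}$, according to the choice of $\B$. Let $\mathcal U_R$ be its closed ball of radius $R$, where in the second case we also require $|y|\ge1/R$.

\begin{lemma}\label{lip}
If $v,\tilde v$ have mean zero and $L^1$ norm at most $R$, then
\begin{equation}\label{Wlip}
\|W[v]\|_\infty\le R^2/8,\qquad\|W[v]-W[\tilde v]\|_\infty\le R\|v-\tilde v\|_{L^1}.
\end{equation}
For $t\ge0$ the map $y\mapsto|y|W[e^{-t}y]$ from $\mathcal U_R$ to $\mathcal Y$ is bounded and Lipschitz, with both constants at most $C(R)e^{-2t}$.
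\end{lemma}

\begin{proof}
Let $a,b$ be the lengths of the two arcs joining $u$ and $\tilde u$. Since $\int v=0$, we may subtract the constant $K(0)$ from the kernel:
\[
W[v](u)=-\int_{\S^1}h(a,b)\,v(\tilde u)\,d\tilde u,\qquad h(a,b)=K(0)-K(a)=\frac1{\coth\frac a2+\coth\frac b2}.
\]
We have $0\le h\le\frac{ab}{2(a+b)}\le L/8$ and $0\le h_a,h_b\le\frac12$. Replacing $v$ by $\tilde v$ changes $a$ and $b$ by at most $\|v-\tilde v\|_{L^1}$ in total. This proves \eqref{Wlip}. As $\int W\,ds=\int T\,ds=0$, the second assertion follows for $L^p$ and $C^0$.

For higher derivatives put $\hat W=e^{2t}W$ and $\hat V=e^tV$. By \eqref{VW},
\[
\hat W_u=|y|\hat V,\qquad\hat V_u=e^{-2t}|y|\hat W-y,\qquad\int\hat V|y|\,du=0 .
\]
Starting from \eqref{Wlip}, induction on $j$ shows that $\hat W\in C^j$ is a bounded Lipschitz function of $y\in C^{j-1}$, uniformly in $t\ge0$, on bounded sets where $|y|$ is bounded below.
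\end{proof}

The proof also shows that for $1\le j\le l-1$
\begin{equation}\label{tame}
\|\partial_u^j(|y|W[e^{-t}y])\|_\infty\le Ce^{-2t}(1+\|\partial_u^jy\|_\infty),
\end{equation}
where $C$ depends only on $\|y\|_{C^{j-1}}$ and $\min|y|$. By the lemma with $t=0$, the equation for $v$ is a locally Lipschitz ODE. The pointwise bound $|v_t|\le2|v|$ and \eqref{tame} keep $v$ in some $\mathcal U_R$ on each bounded time interval. So there is a unique eternal solution in $\B$, and it depends locally Lipschitz continuously on $X_0$.

By uniqueness, the solution with data $X_0\circ\phi$ is $X(t)\circ\phi$ whenever $\phi$ is absolutely continuous, monotone and of degree one. For almost every $u$, the function $v(u,\cdot)$ vanishes either always or never, and
\begin{equation}\label{ds}
\partial_t\,ds=-w\,ds,\qquad\partial_t(T\,ds)=V_s\,ds,\qquad T_t=W-\ip{W,T}T .
\end{equation}

\subsection{Length and area}
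Put $r=L/2\pi$ and expand $T=\sum_{n\ne0}c_ne^{ins/r}$. Define
\[
p_n=|c_n|^2,\qquad m_n=\frac{n^2}{r^2+n^2},\qquad\bar m=\sum m_np_n,\qquad\omega_n=1-\frac1n .
\]
Then $\sum p_n=1$, $\omega_1=0$, and $\frac12\le\omega_n\le2$ for $n\ne1$. Convolution with $K$ multiplies the $n$th coefficient by $1-m_n$. We have $L'=-\int w\,ds$ and $A'=\int\ip{iV,T}\,ds$, so Parseval's identity gives
\[
A=\pi r^2\sum\frac{p_n}n,\qquad A'=-2\pi r^2\sum\frac{m_np_n}n,\qquad L'=-\bar mL .
\]
Consequently
\begin{equation}\label{Dprime}
\delta=\sum\omega_np_n,\qquad\D'=-2L^2\sum\omega_nm_np_n .
\end{equation}
Since $\bar m\ge m_1\ge(1+r_0^2)^{-1}$ for $t\ge0$, the length decays exponentially. Also $1-m_1=r^2m_1\le-rr'$, so
\begin{equation}\label{intm}
\int_0^\infty(1-m_1)\,dt\le r_0^2/2 .
\end{equation}

\subsection{Convergence and classification}

\begin{proof}[Proof of Theorem \ref{profiles}]
By \eqref{ode} and \eqref{Wlip}, $|y_t|\le\frac18L^2|y|$, and $L^2$ is integrable in time. Hence $C^{-1}|v_0|\le|y|\le C|v_0|$ for $t\ge0$. Together with \eqref{tame}, this keeps $y$ in one set $\mathcal U_R$ for all $t\ge0$, with $R$ locally uniform in $X_0$. Lemma \ref{lip} now gives $\|y_t\|\le Ce^{-2t}$, which proves convergence and the upper bound on the rate. For two solutions in $\mathcal U_R$, Gronwall's inequality in both time directions gives
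\begin{equation}\label{bilip}
C^{-1}\|y(0)-\tilde y(0)\|\le\|y(t)-\tilde y(t)\|\le C\|y(0)-\tilde y(0)\|,\qquad0\le t\le\infty .
\end{equation}
So $X_0\mapsto Y_\infty$ is injective and locally Lipschitz.

Conversely, let $y_\infty$ be the derivative of a curve in $\B$. For large $t_1$, Lemma \ref{lip} shows that
\[
y\mapsto y_\infty-\int_t^\infty|y(\tau)|\,W[e^{-\tau}y(\tau)]\,d\tau
\]
is a contraction on the continuous paths $[t_1,\infty)\to\mathcal Y$ lying in a small closed ball about $y_\infty$. Its fixed point extends to an eternal solution with limit $y_\infty$. The time $t_1$, and hence the resulting $R$, can be chosen locally uniformly in $y_\infty$. So the inverse map is locally Lipschitz by \eqref{bilip}.

For the lower bound on the rate, observe that
\[
(\log L(Y))'=1-\bar m=r^2\sum\frac{p_n}{r^2+n^2}.
\]
Both $e^{2t}r^2$ and the last sum have positive limits, since each $p_n$ converges to its value for $Y_\infty$. Thus $L(Y_\infty)-L(Y(t))\ge ce^{-2t}$ for large $t$.

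Finally, $\D(Y)=e^{2t}\D(X)$ and \eqref{Dprime} give
\[
0\le\frac d{dt}\D(Y)=2L(Y)^2\sum\omega_n(1-m_n)p_n\le2(1-m_1)\D(Y).
\]
The bounds on $\D(Y_\infty)$ follow from \eqref{intm}. An $n$-fold circle shrinks homothetically with $p_n=1$ and $1-m_n=-rr'/n^2$. It therefore has $\D(Y_\infty)=e^{r_0^2/n^2}\D(X_0)$. Taking $n=-1$ and $n\to\infty$ shows that both constants are optimal.
\end{proof}

\section{The large-scale limit}\label{Slarge}

For $\eps>0$, an \emph{$\eps$-flow} is a family $\gamma(t)=\eps X(t/\eps^2)$, where $X$ is a smooth immersed solution of \eqref{flow}. A $0$-flow is a smooth curve shortening flow. In both cases $ds$ is pointwise non-increasing, and the velocity $V$ satisfies
\[
V-\eps^2V_{ss}=\gamma_{ss},\qquad E:=-L'=\int|V|^2+\eps^2|V_s|^2\,ds .
\]
An $\eps$-flow stays in any disc that contains its initial curve. For $\eps>0$ this holds because $K$ is a probability density. The flow is itself a homotopy, so
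\begin{equation}\label{sweep}
d(\gamma(a),\gamma(b))\le\int_a^b\sqrt{LE}\,dt\le L(a)\sqrt{b-a}.
\end{equation}

\subsection{A dissipation estimate and compactness}

\begin{lemma}\label{diss}
Suppose that an $\eps$-flow has $E(t_0)\le B$, where $2\eps B\le1$. Then $E\le2B$ on $[t_0,t_0+(24B^2)^{-1}]$ for as long as $L\ge2\eps$.
\end{lemma}

\begin{proof}
It suffices to show that $E'\le3E^3$ when $L\ge2\eps$ and $\eps E\le1$. Let $\|\cdot\|$ be the $L^2(ds)$ norm. Since $V$ has mean zero,
\begin{equation}\label{Vsup}
\|V\|_\infty^2\le\|V\|\,\|V_s\|.
\end{equation}
For $\eps=0$ we obtain
\[
E'=\int k^4-2k_s^2\,ds=-2\|V_s\|^2+3\int|V|^4ds\le-2\|V_s\|^2+3E^{3/2}\|V_s\|\le3E^3 .
\]

For $\eps>0$ we may rescale to $\eps=1$. Differentiate $W-W_{ss}=T$ using $\partial_t\partial_s=\partial_s\partial_t+w\partial_s$ and $T_t=V_s+wT$:
\begin{equation}\label{Wt}
(1-\partial_s^2)W_t=T_t+wV_s+(wV)_s=V_s+wW+(wV)_s .
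\end{equation}
Pairing with $W$ gives $\int\ip{W_t,T}\,ds=-\|V\|^2+\int w(|W|^2-|V|^2)\,ds$. Since $E=\int w\,ds=L-\int\ip{W,T}\,ds$, it follows from \eqref{ds} that
\[
E'=-2\|V_s\|^2+\int w\,(1-|W|^2+|V|^2)\,ds .
\]
By \eqref{VW}, $(1-\partial_s^2)(1-|W|^2)=|V_s|^2+2|V|^2$, that is,
\begin{equation}\label{Wnorm}
1-|W|^2=K*(|V_s|^2+2|V|^2).
\end{equation}
When $L\ge2$ we have $K\le1$, so $1-|W|^2+|V|^2\le\|V_s\|^2+3\sqrt E\,\|V_s\|$. If also $E\le1$, then $E'\le-\|V_s\|^2+3E^{3/2}\|V_s\|\le3E^3$.
\end{proof}

\begin{lemma}\label{compact}
Let $\gamma_j$ be $\eps_j$-flows on a compact interval $I$, with $\eps_j\to0$. Suppose that they lie in a fixed disc and that $L$, $1/L$ and $E$ are uniformly bounded. Then a subsequence of their constant-speed parametrisations converges in $C(I,H^1)$, and in $C(I,C^1)$ if all $\eps_j=0$. On the interior of $I$ the limit is a reparametrised smooth immersed curve shortening flow, with real-analytic time slices.
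\end{lemma}

\begin{proof}
Use the parameter $x=s/L$, measured from $u=0$. Since $-E\le s_t\le0$, we have $|x_t|\le E/L$. In the new parameter, therefore, $\partial_t\gamma_j=V_j+\beta_j\partial_x\gamma_j$ with $\beta_j$ uniformly bounded. So $\gamma_j$ is uniformly Lipschitz in time with values in $L^2$. The curve $z_j=\gamma_j+\eps_j^2V_j$ satisfies
\[
\partial_x^2z_j=L^2V_j,\qquad\|z_j\|_{H^2}\le C,\qquad\|z_j-\gamma_j\|_{H^1}\le C\eps_j .
\]
The Arzel\`a--Ascoli theorem gives subconvergence in $C(I,L^2)$. Interpolation, applied to the differences of the $z_j$, gives the stated convergence.

The limit $\gamma$ lies in $L^\infty(I,H^2)\cap W^{1,\infty}(I,L^2)$, so $\gamma_x$ is H\"older continuous in $(x,t)$. It has $|\gamma_x|=\ell(t)>0$ and solves $\gamma_t=\ell^{-2}\gamma_{xx}+\beta\gamma_x$ with $\beta\in L^\infty$. Locally it is thus the graph of a function $f(\xi,t)$ with $f_t,f_{\xi\xi}\in L^2$ and $f_\xi$ H\"older continuous, and $f_t=f_{\xi\xi}/(1+f_\xi^2)$ almost everywhere. Interior parabolic regularity \cite{Li} makes $f$ smooth, and smooth solutions of this equation are analytic in $\xi$ \cite{Fr}. Following the normal trajectories gives a parametrisation solving $\Gamma_t=\Gamma_{ss}$.
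\end{proof}

\subsection{Convergence to the curve shortening flow}
The initial curves in the next proposition need not have an embedded limit.

\begin{proposition}\label{limit}
Let $\gamma_j$ be $\eps_j$-flows with $0<\eps_j\to0$. Suppose that their initial curves are embedded, pass through the origin, and have area $2\pi$ and length at most $\Lambda$. Then there are a subsequence, a time $t_0\in[0,1)$, and an embedded curve shortening flow $\Gamma$ on $[t_0,1)$ of area $2\pi(1-t)$, such that
\[
d(\gamma_j(t),\Gamma(t))\to0,\qquad L(\gamma_j(t))\to L(\Gamma(t))
\]
locally uniformly on $[t_0,1)$. If the initial curve does not depend on $j$, we may take $t_0=0$ and let $\Gamma$ be its curve shortening flow.
\end{proposition}

\begin{proof}
Let $\Gamma_j$ be the curve shortening flow of $\gamma_j(0)$ on $[0,1)$. By Helly's theorem we may assume that $L(\gamma_j(t))$ and $L(\Gamma_j(t))$ converge pointwise to non-increasing functions $\ell$ and $\tilde\ell$. Put $t_*=\sup\{t<1:\ell(t)>0\}$. By \eqref{dbasic} and \eqref{sweep}, the areas $A(\gamma_j(t))$ are uniformly H\"older continuous. The isoperimetric inequality then gives $t_*>0$, and it also gives $\tilde\ell>0$ on $[0,1)$.

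\emph{Step 1: almost every time is regular.} Call $t\in(0,t_*)$ regular if $E(\gamma_j)$ and $E(\Gamma_j)$ are uniformly bounded on a fixed neighbourhood of $t$ for all large $j$. The set $G$ of regular times is open.

Suppose that $\ell$ is differentiable at $t$, and take $B>|\ell'(t)|$. For small $h$ and large $j$, the mean of $E(\gamma_j)$ over $[t-2h,t-h]$ is less than $B$. If also $3h\le(24B^2)^{-1}$, Lemma \ref{diss} gives $E(\gamma_j)\le2B$ on $[t-h,t+h]$. The same argument applies to $\Gamma_j$. So $G$ has full measure in $(0,t_*)$.

\emph{Step 2: the two flows stay together.} Put $f_j(t)=d(\gamma_j(t),\Gamma_j(t))$, so that $f_j(0)=0$. Let $[a,b]\subset G$. By Lemma \ref{compact}, every subsequence has a further subsequence along which both families converge near $[a,b]$ to curve shortening flows. Lemma \ref{contract} and \eqref{dbasic} give
\[
\limsup_j\,(f_j(b)-f_j(a))\le0 .
\]
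Given $t<t_*$ and $\eta>0$, finitely many disjoint intervals of this kind cover $[0,t]$ up to a set of measure at most $\eta$. By the first inequality in \eqref{sweep} and Cauchy--Schwarz, the increments of $f_j$ over the remaining intervals total at most $2\Lambda\sqrt\eta$. Hence $f_j(t)\to0$.

In particular $A(\gamma_j(t))\to2\pi(1-t)$ for $t<t_*$. If $t_*<1$, the H\"older continuity of the areas would make $\ell$ positive beyond $t_*$. Thus $t_*=1$.

\emph{Step 3: the limit is embedded.} If the initial curve is fixed, take $t_0=0$ and $\Gamma=\Gamma_j$. Otherwise fix $t_0\in G$, and pass to a subsequence along which $\Gamma_j$ converges in $C^1$, for times near $t_0$, to a curve shortening flow $\Gamma$.

Suppose that two branches of $\Gamma(t_0)$ meet. Near that point and time, both are graphs over a common line, and so are the corresponding branches of $\Gamma_j$. The latter are disjoint, so the two limiting graphs are ordered. By the strong maximum principle they coincide at time $t_0$. Hence $\Gamma(t_0)$ is a covering of an embedded curve. As a $C^1$ limit of embedded curves it has rotation index one, so it is embedded.

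By Theorem \ref{GHG}, $\Gamma$ continues on $[t_0,1)$. Lemma \ref{contract} gives $d(\Gamma_j(t),\Gamma(t))\to0$ there, and so $d(\gamma_j(t),\Gamma(t))\to0$.

\emph{Step 4: the lengths converge.} Let $t\in G$ with $t\ge t_0$. By Lemmas \ref{compact} and \ref{ident}, a subsequence of $\gamma_j(t)$ converges in $H^1$ to a parametrisation of $\Gamma(t)$. So $\ell(t)=L(\Gamma(t))$ at these times, and also at $t_0$ when $t_0=0$. By monotonicity the equality holds on all of $[t_0,1)$. Both convergences are locally uniform, by monotonicity and by \eqref{sweep}.
\end{proof}

\section{Shape evolution}\label{Sshape}

\subsection{Isoperimetric deficit}
We return to \eqref{flow} with data in $W^{1,1}$. Define
\[
S=\sum\omega_np_n(m_n-m_1),\qquad\rho=9+r^2,\qquad\mu=m_3-m_1=\frac{8r^2}{(1+r^2)\rho}.
\]
Then $0\le\bar m-m_1\le2S$. From \eqref{Dprime} and $r'=-\bar mr$ we get
\begin{gather}
\delta'=-2S+2\delta(\bar m-m_1)\le-2(1-2\delta)S,\label{dprime}\\
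\tfrac14\mu\le-(\log\rho)'\le\tfrac14\mu+4S.\label{rprime}
\end{gather}
The mode $n=-1$ contributes to $\delta$ but not to $S$. The constraint $|T|=1$ ties it to the mode $n=3$, and this is the source of the exponent in Theorem \ref{main}.

\begin{lemma}\label{gap}
If $\delta\le\frac12$, then $\frac14\mu\delta\le(1+61\sqrt\delta)\,S$.
\end{lemma}

\begin{proof}
Put $q=\sum_{|n|\ge2}p_n$. Then $q\le2\delta$ and $p_{-1}\le\delta/2\le\frac14$. Since $|T|^2=1$, we have $\sum c_{n+2}\bar c_n=0$. Separating the terms $n=-3,-1,1$ gives
\begin{equation}\label{tie}
|c_1\bar c_{-1}+c_3\bar c_1|\le|c_{-1}|\sqrt q+q .
\end{equation}
If $q\le\frac1{16}$, then $|c_1|-\sqrt q\ge\frac12$, and \eqref{tie} yields $|c_{-1}|\le|c_3|+4q$. Squaring gives
\[
p_{-1}\le p_3+16q^{3/2}.
\]
If $q>\frac1{16}$, this inequality holds because $p_{-1}\le\frac14$.

For $|n|\ge2$ we have $m_n-m_1\ge m_2-m_1\ge\frac38\mu$. Hence $S\ge\frac3{16}\mu q$, and
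\[
S\ge\mu\Big(\tfrac23p_3+\tfrac14\sum_{n\ne\pm1,3}\omega_np_n\Big)=\tfrac14\mu\,(\delta-2p_{-1}+2p_3).
\]
Therefore $\frac14\mu\delta\le S+8\mu q^{3/2}\le S+\frac{128}3\sqrt{2\delta}\,S$.
\end{proof}

\begin{proposition}\label{decay}
If $\delta_0<\frac12$, then $\delta$ is non-increasing for $t\ge0$, and
\[
\delta(t)\le\exp\Big(\frac{132\sqrt{\delta_0}}{1-2\delta_0}\Big)\,\delta_0\,\Big(\frac{\rho(t)}{\rho_0}\Big)^2 .
\]
\end{proposition}

\begin{proof}
Monotonicity follows from \eqref{dprime}. By \eqref{Dprime}, $\delta$ is either identically zero or always positive, and we may assume the latter. Combining \eqref{rprime}, Lemma \ref{gap} and \eqref{dprime},
\[
-2(\log\rho)'\le\frac{2S}\delta(1+64\sqrt\delta)\le-\frac{\delta'}\delta\cdot\frac{1+64\sqrt\delta}{1-2\delta}\le-\frac{\delta'}\delta\Big(1+\frac{66\sqrt\delta}{1-2\delta_0}\Big).
\]
Integration gives the result.
\end{proof}

\begin{remark}
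Up to a change of time, the flows in \cite{SWW2} have the same multipliers $m_n$, with $r$ replaced by a constant. So \eqref{dprime} and Lemma \ref{gap} also show that $\delta\to0$ along those flows whenever $\delta_0<\frac12$.
\end{remark}

\begin{proof}[Proof of \eqref{mainest}]
Note that $\rho$ is comparable to $(1+L)^2$. If $M<2$, then $\delta_0\le1-1/M<\frac12$ and Proposition \ref{decay} applies, with no assumption of injectivity.

For general $M$, suppose first that $X_0$ is smooth and embedded. We claim that there is $\theta=\theta(M)\in(0,1)$ such that, if $L_0\ge1/\theta$, then at some time $t_1\ge0$
\[
\delta(t_1)\le\tfrac14,\qquad L(t_1)\ge\theta L_0 .
\]
If not, take a counterexample for each $\theta=1/j$, translate it to pass through the origin, and rescale it to area $2\pi$. This gives $\eps_j$-flows as in Proposition \ref{limit}. By Theorem \ref{GHG}, the limit has $\delta(\Gamma(t))<\frac14$ for some $t<1$. Since the lengths and areas converge at that time, we have a contradiction for large $j$.

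Put $Q=(1+L(t))/(1+L_0)$. If $\delta_0\le\frac14$, we use Proposition \ref{decay} directly. Otherwise $\delta(t)\le2\le8\delta_0$. This suffices when $L_0<1/\theta$ or $t\le t_1$, because then $Q\ge\theta/2$. For $t\ge t_1$, Proposition \ref{decay} started at $t_1$ gives $\delta(t)\le C\theta^{-4}Q^4\le4C\theta^{-4}\delta_0Q^4$.

Now let $X_0\in W^{1,1}$ be injective, and let $f$ map the unit disc conformally onto its interior. The boundary is rectifiable, so $f'$ lies in the Hardy space $H^1$ by the theorem of F.~and M.~Riesz \cite[Theorem 6.8]{Po}. Thus the smooth embedded curves $f(\varrho e^{2\pi iu})$ converge in $W^{1,1}$, as $\varrho\to1$, to a parametrisation of $X_0$. The estimate, with constant $C(M+1)$, passes to the limit by continuous dependence and invariance under reparametrisation.
\end{proof}

\subsection{Optimality}
Write $\avg$ for the mean with respect to arc length. The slowest mode is detected by the complex number $\zeta=\avg(T^2)$. Constants in this subsection are absolute.

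\begin{proposition}\label{lower}
If $\delta_0\le\frac14$, then for all $t\ge0$
\[
|\zeta(t)|\le4\sqrt{\delta(t)},\qquad\Big|\frac{\rho_0}{\rho(t)}\,\zeta(t)-\zeta_0\Big|\le C\delta_0 .
\]
\end{proposition}

\begin{proof}
At a given time choose the origin of $s$ so that $c_1>0$. Put $\mathbf e=e^{is/r}$ and $U=T-\mathbf e$. Then
\begin{equation}\label{U}
\avg|U|^2=2(1-c_1)\le2(1-p_1)\le4\delta .
\end{equation}
Since $\zeta=\avg(T^2-\mathbf e^2)$, the first inequality follows.

Write $T-W=m_1T+P$, where $P=\sum(m_n-m_1)c_n\mathbf e^n$. By \eqref{ds},
\[
\partial_t(T^2ds)=\big(2T(W-T)+wT^2\big)\,ds,\qquad w=m_1+\tfrac12(P\bar T+\bar PT).
\]
Therefore
\[
\zeta'=(\bar m-m_1)\zeta-\tfrac32\avg(TP)+\tfrac12\mu\bar c_3+\tfrac12\avg(f\bar P),\qquad f=T^3-\mathbf e^3 .
\]
The first two terms are $O(\bar m-m_1)=O(S)$. By \eqref{tie} and \eqref{U}, $\bar c_3=-c_{-1}+O(\delta)$ and $\zeta=\sum c_nc_{-n}=2c_{-1}+O(\delta)$. By Lemma \ref{gap}, the third term is then $-\frac14\mu\zeta+O(S)$.

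For the last term we use the quadratic form
\[
\mathcal Q(g)=\sum m_n|\hat g_n|^2=\frac1{2L}\iint K(s-\tilde s)\,|\Delta g|^2\,ds\,d\tilde s,\qquad\Delta g=g(s)-g(\tilde s).
\]
Since $m_n-m_1\le(1-m_1)m_n$, Cauchy--Schwarz gives $|\avg(f\bar P)|^2\le2S(1-m_1)\mathcal Q(f)$. From $f=U(T^2+T\mathbf e+\mathbf e^2)$ we obtain $|\Delta f|\le9|\Delta U|+6|U(s)||\Delta\mathbf e|$. Also
\[
\int K|\Delta\mathbf e|^2\,d\tilde s=2m_1,\qquad\mathcal Q(U)=\bar m-m_1+m_1\avg|U|^2 .
\]
Hence $\mathcal Q(f)\le C(S+m_1\delta)$. As $(1-m_1)m_1\le\frac98\mu$, Lemma \ref{gap} shows that the last term is $O(S)$ too.

We have shown that $\zeta'=-\frac14\mu\zeta+O(S)$, so $|(\zeta/\rho)'|\le CS/\rho$ by \eqref{rprime}. We may assume $\delta>0$. Then $S\le-\delta'$ by \eqref{dprime}, and $\rho_0/\rho\le C\sqrt{\delta_0/\delta}$ by Proposition \ref{decay}. Thus
\[
\Big|\frac{\rho_0}\rho\zeta-\zeta_0\Big|\le C\sqrt{\delta_0}\int_0^t\frac{-\delta'}{\sqrt\delta}\,d\tau\le2C\delta_0 .\qedhere
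\]
\end{proof}

The ellipse $e^{2\pi iu}+\eta e^{-2\pi iu}$ has $\zeta_0=\frac32\eta+O(\eta^2)$ and $\delta_0=O(\eta^2)$, and both quantities are scale-invariant. Fix a sufficiently small $\eta>0$. By Proposition \ref{lower}, every dilate of this ellipse satisfies
\[
\delta(t)\ge\frac{\eta^2}{16}\Big(\frac{\rho(t)}{\rho_0}\Big)^2\qquad(t\ge0).
\]
A doubly covered circle of any size has $L^2=8\pi A$ and $\delta\equiv\frac12$, so injectivity is needed when $M\ge2$. A segment traversed back and forth stays in a line, so it has $\delta(Y_\infty)=1$. By \eqref{bilip}, sufficiently thin ellipses of any prescribed length have $\delta(Y_\infty)$ close to $1$. So the constant must depend on $M$. This completes the proof of Theorem \ref{main}.

\subsection{Embeddedness}

\begin{proof}[Proof of Theorem \ref{embedded}(i)]
Let $X^0$ be the shrinking circle with initial length $L_0$ and tangent $e^{2\pi iu}$. It has $W^0=(1-m_1)e^{2\pi iu}$. Put $\beta=\int_0^\infty(1-m_1)\,dt>0$.

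Consider the equation $y_t=|y|W^0(0,t)$ for $y=y_1+iy_2$. It fixes $y_2$, and acts on $(|y|,y_1)$ by a hyperbolic rotation. Its solution map from $t=0$ to $t=\infty$ is
\[
y\mapsto y_1\cosh\beta+|y|\sinh\beta+iy_2 .
\]
This map sends the derivative of the parabola $\alpha(\xi)=-\xi+i\xi^2/2$ to the derivative of
\[
\tilde\alpha(\xi)=g(\xi)+i\xi^2/2,\qquad g(\xi)=\int_0^\xi\big(\sqrt{1+\tau^2}\,\sinh\beta-\cosh\beta\big)\,d\tau .
\]
The function $g$ is odd with $g'(0)<0$. On $(0,\infty)$ it is strictly convex and tends to infinity. So it has a zero $\xi_0>0$ with $g'(\xi_0)>0$, and $\tilde\alpha$ crosses itself transversally at $\xi=\pm\xi_0$.

Choose a smooth embedded line which agrees with the real axis outside a compact set and contains $\alpha|_{[-2\xi_0,2\xi_0]}$ as an oriented subarc. Shrink it by a small factor $\nu$ and splice it into the circle at $u=0$, replacing an arc of length $O(\nu)$ by another such arc. Dilate the result to length $L_0$ and parametrise it with constant speed. This gives smooth embedded curves $X_0^\nu$ which converge to $X^0_0$ in $H^1$ as $\nu\to0$.

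By \eqref{Wlip} and \eqref{bilip}, $\int_0^\infty\|W^\nu-W^0\|_\infty\,dt\to0$. The inserted parabola occupies parameters $|u|=O(\nu)$. On it, therefore, $W^\nu(u,\cdot)\to W^0(0,\cdot)$ in $L^1(0,\infty)$, uniformly in $u$. For given $W$, the equation $y_t=|y|W$ is Lipschitz and positively homogeneous in $y$. So the corresponding arc of $Y^\nu_\infty$, parametrised by $\xi$, magnified by $1/\nu$ and translated, converges to $\tilde\alpha$ in $C^1$. Transversal crossings are stable in $C^1$. Hence for small $\nu$ there is one in $Y^\nu_\infty$, and one in $Y^\nu(t)$ for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedded}(ii)]
We may assume that $\gamma$ passes through the origin and has area $2\pi$. Let $\Gamma$ be its curve shortening flow. Take $\lambda_j\to\infty$ and let $X_j$ be the solution with data $\lambda_j\gamma$. It suffices to prove the assertion for large $j$ along a subsequence. So we may assume the conclusion of Proposition \ref{limit} for $\gamma_j(t)=\lambda_j^{-1}X_j(\lambda_j^2t)$. By Theorem \ref{GHG} and the monotonicity in Proposition \ref{decay},
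\begin{equation}\label{late}
\delta(X_j(t_j))\to0\qquad\text{whenever }\liminf t_j/\lambda_j^2\ge1 .
\end{equation}
Below, $j$ is large and constants are independent of $j$.

\emph{Step 1: the scale-invariant quantity $LE$ is bounded for $t\ge0$.} Let $\theta=10^{-5}$. Choose $\tau_1<\tau_2<1$ with $\delta(\Gamma(\tau_1))<\theta$ and $\tau_2-\theta L(\Gamma(\tau_2))^2>\tau_1$. Take $B>\max_{[0,\tau_2]}\int_\Gamma k^2ds$.

Since $m_n\le n^2/r^2$, we always have $E\le\int k^2ds$, so $E(\gamma_j(0))<B$. By uniform convergence of the lengths, every interval of length $(24B^2)^{-1}$ in $[0,\tau_2]$ contains a time at which $E(\gamma_j)\le B$. Lemma \ref{diss} gives $E(\gamma_j)\le2B$ on $[0,\tau_2]$.

Now consider $X_j$ at a time $t\ge\lambda_j^2\tau_2$, and put $h=\theta L(t)^2$. On $[t-h,t]$ we have $\delta\le\theta$, and hence
\[
-(\log L)'\le m_1+2S\le4\pi^2L(t)^{-2}-2\delta' .
\]
Integration gives $L(t-h)-L(t)\le50\theta L(t)$. So $E\le50/L(t)$ somewhere in $[t-h,t]$. If $L(t)\ge100$, Lemma \ref{diss} yields $E(t)\le100/L(t)$. If $L(t)\le100$, we use $E\le L$.

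\emph{Step 2: pointwise bounds.} Suppose $L\ge2$, so that $|K'|\le K\le1$ and $\|K\|_{L^2}\le1$. By \eqref{Vsup}, \eqref{Wnorm} and \eqref{Wt}, together with $|T_t|\le|V_s|$,
\[
|V|^2\le E,\qquad1-|W|^2\le2E,\qquad|W_t|\le C\sqrt E .
\]
Hence by \eqref{ds} and Step 1,
\[
w_t=-\ip{W_t,T}+1-|W|^2-w(2-w)\le C_1L^{-1/2}-w(2-w).
\]
Initially $w\le|W-T|\le C/\lambda_j$, and $L^{-1/2}$ increases with time. Fix $R\ge100$ with $C_1R^{-1/2}\le\frac14$. Comparison gives $w\le C_1L^{-1/2}\le\frac14$ for as long as $L\ge R$. Differentiating the equation for $T$ in \eqref{ds} gives
\begin{equation}\label{kt}
k_t=(1-2\ip{W,T})\,k+\ip{V,iT}.
\end{equation}
The coefficient of $k$ is at most $-\frac12$ while $L\ge R$, so $|k|\le C$ during that time.

\emph{Step 3: times at which the curve is long.} Suppose $L(X_j(t_j))\to\infty$. In the parameter $x=s/L$ we have $\int|W_x|^2dx\le LE\le C$ and $|T-W|^2\le2w\to0$. So the curves $X_j(t_j)$, translated and scaled to length one, subconverge in $C^1$ to an immersion.

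If $t_j/\lambda_j^2\to\tau<1$ along a subsequence, this limit is similar to $\Gamma(\tau)$, by Proposition \ref{limit} and Lemma \ref{ident}. Otherwise it is a circle, by \eqref{late}. Embeddings are open in $C^1$, so $X_j(t_j)$ is embedded for all large $j$.

\emph{Step 4: times at which the length is bounded.} Fix $R'\ge R$. Shift time so that $L(X_j(0))=R'$, and parametrise $X_j(0)$ with constant speed. By \eqref{late} and \eqref{U}, after rigid motions $X_j(0)$ converges in $H^1$ to a circle. Let $X^0$ be the flow of this circle. For fixed $n$, continuous dependence gives $W_j\to W^0$ and $V_j\to V^0$ uniformly on $\S^1\times[-n,0]$. Here $W^0=aT^0$ and $V^0=iak^0T^0$, with $a=1-m_1\ge0.99$.

For each $u$, the pair $(T_j,k_j)$ solves the ODE system given by \eqref{ds} and \eqref{kt}, with coefficients $W_j,V_j$. By Step 2, at time $-n$ and for large $j$ we have $\ip{T_j,T^0}\ge\frac12$ and $|k_j|\le C$, with $C$ independent of $n$. For the system with coefficients $W^0,V^0$, the angle $\varphi$ from $T^0$ to $T$ and the difference $k-k^0$ satisfy
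\[
\varphi_t=-a\sin\varphi,\qquad(k-k^0)_t=(1-2a\cos\varphi)(k-k^0)+O(\varphi^2).
\]
Such data at time $-n$ therefore give $|\varphi|+|k-k^0|\le Ce^{-n/2}$ at time $0$. Letting $j\to\infty$ and then $n\to\infty$, we conclude that $X_j(0)\to X^0(0)$ in $C^2$.

By \eqref{bilip} in $\Imm^2$, the profiles $Y_j(t)$ converge to the circles $Y^0(t)$ in $C^2$, uniformly in $t\in[0,\infty]$. So for large $j$ they are all embedded and strictly convex.

Step 4 proves the assertions about convexity and about $Y_\infty$. If infinitely many $X_j$ failed to be embedded at some time, then along a subsequence the lengths at those times would either tend to infinity or stay bounded. Steps 3 and 4 exclude both cases.
\end{proof}

\end{document}
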